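\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\renewcommand{\O}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bX}{\mathbf X}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
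\DeclareMathOperator*{\UC}{UC-lim}

\title{Large intersections for dependent polynomials in rings of integers: criteria and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ackelsberg and Bergelson proved Khintchine-type recurrence in rings of integers for linearly independent polynomials and for certain short families of multiples of one polynomial. They asked which families have this property. For jointly intersective families of any size, we prove the following.
\begin{enumerate}[1.]
\item If the pattern satisfies only linear relations, it has large intersections in all systems if and only if those relations form a Sidorenko system.
\item If the pattern satisfies only linear and homogeneous quadratic relations, in a sense made precise below, it has large intersections in ergodic systems whenever the quadratic relations form a Sidorenko system.
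\end{enumerate}
These results contain both recurrence theorems of Ackelsberg and Bergelson. We then show that the general question has no effective answer.
\begin{enumerate}[1.]\setcounter{enumi}{2}
\item There are $k$ and $d$ such that, over every number field, it is undecidable whether $k$ given integer polynomials of degree at most $d$ with zero constant term have large intersections in ergodic systems. The same holds for large intersections in all systems.
\end{enumerate}
\end{abstract}

\section{Introduction}

\subsection{Background and main results}

Khintchine's recurrence theorem gives syndetically many $n$ with $\mu(A\cap T^{-n}A)>\mu(A)^2-\eps$. Bergelson, Host and Kra \cite{bhk} showed that in ergodic systems the analogous statement is true for progressions of length three and four, and false for length five. We study the polynomial version of this phenomenon.

Let $K$ be a number field with ring of integers $\O$. A \emph{system} is a measure-preserving action $T$ of $(\O,+)$ on a probability space $(X,\mu)$. A \emph{family} is a set $P=\{p_1,\dots,p_k\}\subseteq K[x]$ of distinct nonzero $\O$-valued polynomials, and we put $p_0=0$. It is \emph{jointly intersective} if for every $r\in\N$ there is $n\in\O$ with all $p_i(n)\in r\O$. We say that $P$ has \emph{large intersections} in a system if, for every measurable $A$ and every $\eps>0$, the set
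\begin{equation}\label{eq:returns}
\Big\{n\in\O:\ \mu\Big(\bigcap_{i=0}^kT^{-p_i(n)}A\Big)>\mu(A)^{k+1}-\eps\Big\}
\end{equation}
is syndetic, that is, finitely many of its translates cover $\O$. The following theorem extends results over $\Z$ of Frantzikinakis and Kra \cite{fk} and Frantzikinakis \cite{fra}.

\begin{thm}[\cite{ab}, Theorems A and B]\label{thm:AB}~
\begin{enumerate}[1.]
\item Linearly independent, jointly intersective families have large intersections in all systems.
\item Let $p$ be intersective, and let $r,s\in\O$ be distinct and nonzero. Then $\{rp,sp\}$ has large intersections in ergodic systems. So does $\{rp,sp,(r+s)p\}$ if $s/r\in\Q$.
\end{enumerate}
\end{thm}

The question behind \cite{ab} is to determine all families with large intersections. Over $\Z$, triples are studied in \cite{fra,dlms}, and finitary linear patterns in \cite{ssz}. Kuca \cite[Theorem 1.16]{kuca} treats families of complexity one with zero constant terms in ergodic $\Z$-systems. For several commuting transformations, Bergelson and Zelada \cite{bz} show that linear independence is necessary. For a single action, the answer depends on the relations satisfied by the pattern.

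Let $V_P\subseteq K^{k+1}$ be the $K$-span of the vectors $(x+p_i(n))_{i=0}^k$ with $x,n\in K$. Let $W_P\subseteq\Q^{k+1}$ be the span of the vectors $(B(y_i,y_i'))_{i=0}^k$, where $y,y'\in V_P$ and $B:K\times K\to\Q$ is $\Q$-bilinear. When $K=\Q$, this is the span of the coordinatewise products of two vectors of $V_P$.

\begin{defn}
A \emph{relation} of $P$ is a tuple of functions $Q_0,\dots,Q_k:K\to\C$, polynomial in the coordinates of $K$ over $\Q$, with $\sum_iQ_i(x+p_i(n))=0$ identically. Its degree is $\max_i\deg Q_i$. The family has \emph{complexity one} if all its relations have degree at most $1$. It is \emph{regular} if all its relations have degree at most $2$ and their homogeneous quadratic parts satisfy $\sum_iw_iQ_i^{(2)}=0$ for every $w\in W_P$.
\end{defn}

If $c\in W_P^\perp$ and $Q$ is a quadratic form, then $(c_iQ)_i$ is a relation. Regularity says that every relation is a sum of these and one of degree at most $1$. Thus $P$ has complexity one exactly when it is regular and $W_P=\Q^{k+1}$.

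\begin{defn}
Let $L\subseteq F^m$ be a subspace, where $F$ is $\Q$ or $K$. For a finitely supported function $\varphi$ on an $F$-vector space $\G$, put
\[
t_L(\varphi)=\sum_{\xi\in L^\perp\otimes_F\G}\ \prod_{i}\varphi(\xi_i).
\]
We call $L$ \emph{Sidorenko} if $t_L(\varphi)\ge\varphi(0)^m$ for all $\G$ and all such $\varphi$ that are positive definite.
\end{defn}

For $F=\Q$, this means that the average of $\prod_if(y_i)$ over the subtorus defined by $L$ is at least $(\int f)^m$, for each continuous $f\ge0$ on a torus. It is the analogue in characteristic zero of the property studied in \cite{sw,fpz}.

\begin{mainthm}\label{thm:A}
A jointly intersective family $P$ of complexity one has large intersections in all systems if and only if $V_P$ is Sidorenko.
\end{mainthm}

\begin{mainthm}\label{thm:B}
If $P$ is jointly intersective and regular, and $W_P$ is Sidorenko, then $P$ has large intersections in ergodic systems. In particular, this holds for every jointly intersective family of complexity one.
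\end{mainthm}

The first part of Theorem \ref{thm:AB} is the case $V_P=K^{k+1}$ of Theorem \ref{thm:A}, and the second part follows from Theorem \ref{thm:B}. As further examples, $\{n,n^3,2n+n^3\}$ has large intersections in all systems and $\{n,n^3,2n+2n^3\}$ does not, while $\{n,2n,3n,n^4,2n^4,3n^4\}$ has large intersections in ergodic systems. See Remark \ref{rem:examples}.

Our last theorem shows that these results cannot be completed to an effective classification, even when the number of polynomials and their degrees are bounded.

\begin{mainthm}\label{thm:C}
Let $\cE\subseteq\N$ be recursively enumerable. There are $k,d\in\N$ and computable sequences $(P_e)_{e\in\N}$ and $(P_e')_{e\in\N}$ of families, each consisting of $k$ polynomials in $\Z[x]$ of degree at most $d$ with zero constant term, such that for every number field $K$:
\begin{enumerate}[1.]
\item $P_e$ has large intersections in ergodic systems if and only if $e\notin\cE$. If $e\in\cE$, then for some $\eps>0$ and some set $A$ in a totally ergodic system, the set \eqref{eq:returns} has upper Banach density zero, and it is finite if $K=\Q$.
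\item $P_e'$ has large intersections in all systems if and only if $e\notin\cE$.
\end{enumerate}
\end{mainthm}

Taking $\cE$ nonrecursive, we see that both properties are undecidable. The families having either property are not even recursively enumerable, so no effective list of checkable sufficient conditions covers them all. The values of $k$ and $d$ are very large, and we do not estimate them.

\subsection{Method}

Theorems \ref{thm:A} and \ref{thm:B} follow from an equidistribution theorem on nilmanifolds, Proposition \ref{prop:equi}. It uses the irrational sequences of Green and Tao \cite{gt}. Its closest predecessor is Kuca's theorem on homogeneous progressions over $\Z$ \cite[Theorem 1.17]{kuca}. For Theorem \ref{thm:B} we also restrict $n$ to a polynomial Bohr set, following \cite{fra,gt,ab}.

For Theorem \ref{thm:C}, we encode a Turing machine in an entropy inequality. A quantity doubles at each step of the computation while the errors grow polynomially, an idea taken from Mehta, Slofstra and Zhao \cite{msz}. General information inequalities have recently been shown to be undecidable; see \cite{bag1,bag2}. We need a version with a fixed number of terms and counterexamples in characteristic zero, so we give a direct proof. We convert it to a counting inequality, in the spirit of \cite{akns}, and then to the Sidorenko property of a subspace $L$.

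This does not yet reach ergodic systems, where by Theorem \ref{thm:B} linear relations cause no obstruction. We therefore realize $L$ as $W_P$ by constructing a square root of $L$ under coordinatewise multiplication. In general the correlation sequence then has oscillating terms, which a good choice of $n$ could exploit. We choose the square root so that all these terms vanish on the counterexample. This choice must be effective, although the counterexample has no computable bound on its size.

\subsection{Combinatorial applications}

Write $d^*$ for upper Banach density. Say that $P$ has \emph{popular differences} if, for all $E\subseteq\O$ and $\eps>0$, the set of $n$ with $d^*(\bigcap_{i=0}^k(E-p_i(n)))>d^*(E)^{k+1}-\eps$ is syndetic.

\begin{cor}
The families in Theorem \ref{thm:B} have popular differences. For suitable fixed $k$ and $d$, it is undecidable whether $k$ given polynomials of degree at most $d$ have popular differences in $\Z$.
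\end{cor}

\begin{proof}
By the ergodic correspondence principle (see \cite[Section 1.4]{ab}), large intersections in ergodic systems imply popular differences. It remains to show that $P_e$ lacks popular differences in $\Z$ when $e\in\cE$. By the Jewett--Krieger theorem, the counterexample in Theorem \ref{thm:C} has a uniquely ergodic model on a Cantor set. After decreasing $\eps$, we may replace $A$ by a nearby clopen set. The set $E$ of visits of a point to $A$ then has intersection densities equal to the corresponding measures.
\end{proof}

\subsection{Outline of the paper}

Section \ref{sec:prelim} contains background and examples. Section \ref{sec:equi} proves the equidistribution theorem, and Section \ref{sec:large} deduces Theorems \ref{thm:A} and \ref{thm:B}. Sections \ref{sec:entropy} and \ref{sec:undec} prove Theorem \ref{thm:C}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Nilsystems}

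We write $\UC$ for a common limit of averages along all F{\o}lner sequences. A bounded sequence $a$ is \emph{null} if $\UC|a(n)|=0$. The complement of a non-syndetic set contains a F{\o}lner sequence. If $\UC_{(x,n)}a(x,n)$ and all the limits $\UC_xa(x,n)$ exist, then the iterated limit exists and equals the joint one. To see this, use product F{\o}lner sets whose first factor grows sufficiently fast.

\begin{thm}[\cite{br}, Theorem 5.2; see the proof of \cite{ab}, Theorem 5.4]\label{thm:factor}
Suppose that $p_i-p_j$ is nonconstant for $0\le i<j\le k$. Every ergodic system has a factor $\mathcal Z$, an inverse limit of nilsystems, such that replacing a bounded $f$ by $\E[f\mid\mathcal Z]$ changes $\int\prod_iT^{p_i(n)}f\,d\mu$ by a null sequence.
\end{thm}

Let $G$ be a connected, simply connected nilpotent Lie group with a lattice $\Gamma$. Its Lie algebra $\g$ has the rational structure spanned by $\log\Gamma$. A sequence $g:\Z^l\to G$ is \emph{polynomial} if $\log g$ is. It is \emph{well-distributed} in $G/\Gamma$ if $\UC F(g(n)\Gamma)=\int F$ for all continuous $F$. Leibman's theorems, combined with Weyl's, give the following.

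\begin{thm}[\cite{leib2}]\label{thm:leib}
Let $g$ be polynomial. Then $\UC F(g(n)\Gamma)$ exists for every continuous $F$. The sequence is well-distributed if and only if $\chi(\log g)$ has an irrational nonconstant coefficient for every nonzero rational functional $\chi$ on $\g$ that vanishes on $[\g,\g]$.
\end{thm}

An ergodic nilsystem $(X,T)$ is uniquely ergodic. Given $x_0\in X$, one can embed $X$ in some $G/\Gamma$ as above so that $T^nx_0=g(n)\Gamma$, with $g$ polynomial and $g(0)=1$ \cite[Section 1.11]{leib1}.

\subsection{Properties of polynomials}

Call a family \emph{admissible} if no $K$-linear combination of its members is a nonzero constant. Jointly intersective families are admissible: after clearing denominators, such a constant would lie in every $r\O$.

If $P$ is jointly intersective and $r\in\N$, there are $n_0\in\O$ and $D\in\N$ with $p_i(n_0+D\O)\subseteq r\O$ for all $i$. Indeed, take a common root $n_0$ modulo $r$ and a sufficiently divisible $D$. The family
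\begin{equation}\label{eq:rescale}
\{r^{-1}p_i(n_0+Dn):1\le i\le k\}
\end{equation}
is admissible and has the same spaces $V_P$ and $W_P$. Its relations are dilates of those of $P$, so it inherits regularity and complexity one.

\begin{lem}\label{lem:span}
If $P$ is admissible, the differences of the vectors $(x+p_i(n))_i$ span $V_P$ over $\Q$.
\end{lem}

\begin{proof}
Write $(p_i(n))_i=\sum_j\pi_jn^j$. The span contains $K\one$. Scaling $n$ by rationals shows that it contains $n^j\pi_j$ for $j\ge1$. Since $j$th powers span $K$ over $\Q$, it contains $K\pi_j$. By admissibility, $\pi_0\in\sum_{j\ge1}K\pi_j$.
\end{proof}

For a subspace $U\subseteq\Q^{k+1}$, let $U^j$ be the span of the coordinatewise products of $j$ vectors of $U$.

\begin{lem}\label{lem:free}
Let $U$ have a basis $\one,v_1,\dots,v_l$ with $v_{j,0}=0$, and suppose that $U^s=\Q^{k+1}$ for some $s\in\{1,2,3\}$. Suppose that the monomials of degree at most $s$ in $q_1,\dots,q_l\in K[x]$ are linearly independent. Put $p_i=\sum_jv_{j,i}q_j$. Then $V_P=U\otimes K$ and $W_P=U^2$, the family is regular, and its relations have degree less than $s$.
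\end{lem}

\begin{proof}
The formulas for $V_P$ and $W_P$ are immediate. The embeddings $\sigma:K\to\C$ serve as independent variables for complex polynomials on $K$. Take a relation of degree at most $s$. Then $\sum_iQ_i(x+\sum_jv_{j,i}z_j)$ is a polynomial of degree at most $s$ in the $\sigma(x)$ and $\sigma(z_j)$. The substitution $\sigma(z_j)=q_j^\sigma(\sigma(n))$ sends it to zero, and sends the monomials of degree at most $s$ to linearly independent polynomials. Hence $\sum_iQ_i(y_i)=0$ on all of $V_P$.

Differentiate the homogeneous part of degree $j$ in $j$ directions of the form $au$, with $a\in K$ and $u\in U$. This gives $\sum_iw_iQ_i^{(j)}=0$ for all $w\in U^j$. Taking $j=s$ excludes relations of degree $s$. A relation of higher degree would give one of degree $s$ on differentiating in $x$. Taking $j=2$ gives regularity.
\end{proof}

\subsection{Sidorenko subspaces}

Extension by zero preserves positive definiteness. Hence $L\subseteq\Q^m$ is Sidorenko if and only if $L\otimes K$ is.

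\begin{rem}\label{rem:examples}
Lemma \ref{lem:free} with $s=1$ shows that linearly independent, jointly intersective families have complexity one and $V_P=K^{k+1}$. This space is trivially Sidorenko.

For $\{rp,sp\}$, the functions $\sigma(p(n))$ are algebraically independent, so a relation gives $Q_0(x)+Q_1(x+rz)+Q_2(x+sz)=0$ for all $x,z$. Differentiating in a direction that fixes one argument, and then in a direction that fixes another, shows that the remaining $Q_i$ has degree at most $1$.

For $\{ap,bp,(a+b)p\}$ with distinct nonzero integers $a,b,a+b$, Lemma \ref{lem:free} applies with $s=3$. The space $W_P^\perp$ is spanned by $(a-b,a+b,-a-b,b-a)$, so every term of $t_{W_P}$ is nonnegative. This recovers the rest of Theorem \ref{thm:AB}, since the case $r+s=0$ follows from the three-point statement.

The examples in the introduction also fall under Lemma \ref{lem:free}. In the first two, $V_P^\perp$ is spanned by $(2,-2,-1,1)$ and by $(3,-2,-2,1)$. The first is Sidorenko as above. For the second, the function on $\Q$ with nonzero values $\varphi(0)=1$ and $-\varphi(\pm1)=\varphi(\pm2)=\varphi(\pm3)=1/6$ gives the sum $1-2\cdot6^{-4}$. In the third, $W_P$ is given by two copies of $y_0-3y_1+3y_2-y_3=0$ sharing the variable $y_0$, and it is Sidorenko by Cauchy--Schwarz.
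\end{rem}

\begin{lem}\label{lem:sets}
Given a system and a measurable $f:X\to[0,1]$, there is a set $A$ in an extension such that $\mu(\bigcap_iT^{-h_i}A)=\int\prod_iT^{h_i}f$ for all distinct $h_i\in\O$. The extension is totally ergodic if $X$ is.
\end{lem}

\begin{proof}
Take the product with the Bernoulli shift on $[0,1]^{\O}$, and let $A=\{(x,u):u_0\le f(x)\}$.
\end{proof}

\section{Equidistribution}\label{sec:equi}

\subsection{Reduction to irrational sequences}

A \emph{filtration} is a chain of rational subspaces $\g_1\supseteq\g_2\supseteq\cdots$ of $\g$, eventually zero, with $[\g_a,\g_b]\subseteq\g_{a+b}$. Put $G_j=\exp\g_j$ and $\g_j^\circ=\g_{j+1}+\sum_{a+b=j}[\g_a,\g_b]$. A sequence $g:\O\to G$ is \emph{adapted} if $\log g=\sum_{j\ge1}g_j$, with $g_j$ a $\g_j$-valued homogeneous polynomial of degree $j$. We call it \emph{irrational} if, in addition, $\g_1=\g$ and:
\begin{enumerate}
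\item[(I1)] if a rational functional $\eta$ on $\g_j$ vanishes on $\g_j^\circ$ and $\eta\circ g_j$ has rational coefficients, then $\eta=0$;
\item[(I2)] $g_1=\sum_\nu\theta_\nu\phi_\nu$, where the $\phi_\nu:K\to\g$ are rational linear maps, and $1$ and the real numbers $\theta_\nu$ are linearly independent over $\Q$.
\end{enumerate}
By (I1), the images of the $\phi_\nu$ span $\g$ modulo $\g_2$. The next lemma is a qualitative form of the factorization in \cite{gt}.

\begin{lem}\label{lem:irr}
If $g:\O\to G$ is polynomial and $g(0)=1$, then $g(rn)\Gamma=g'(n)\Gamma$ for some $r\in\N$ and some irrational sequence $g'$ in a connected rational subgroup of $G$.
\end{lem}

\begin{proof}
The sequence $g$ is adapted to the lower central series with each term repeated sufficiently often. Among all $r$, filtrations and adapted $g'$ with $g(rn)\Gamma=g'(n)\Gamma$, choose one that minimizes $\sum_j\dim\g_j$.

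Let $z\in\g_j$ be rational, and let $\theta$ be a rational homogeneous polynomial of degree $j$. For sufficiently divisible $r'$, we have $\exp(\theta(r'n)z)\in\Gamma$ for all $n$. We may therefore replace $g'(n)$ by $g'(r'n)\exp(-\theta(r'n)z)$. By the Baker--Campbell--Hausdorff formula, the new sequence is adapted, and its part of degree $j$ is $(r')^j(g_j'-\theta z)$.

Using this operation with $j=1$, we put all coefficients of $g_1'$, in a rational basis, into a fixed $\Q$-linear complement of $\Q$ in $\R$. This gives (I2). If $\eta$ violates (I1), apply the operation with $\eta(z)=1$ and $\theta=\eta\circ g_j'$. The result is adapted to the filtration in which $\g_j$ is replaced by $\ker\eta$, contrary to minimality.
\end{proof}

\subsection{Orbits of regular families}

Fix an admissible regular family $P$ and an irrational sequence $g$. Write $V=V_P$ and $W=W_P$. Let $\h_1$ be the real span of the vectors $(\phi_\nu(y_i))_i$ with $y\in V$, and put
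\[
\mathfrak n=\g_2\otimes W+\g_3^{k+1},\qquad \h=\h_1+\mathfrak n,\qquad N=\exp\mathfrak n,\qquad H=\exp\h.
\]
By the definition of $W$, we have $[\h_1,\h_1]\subseteq\g_2\otimes W$. Taking $y'=\one$ in that definition gives $\h_1\subseteq\g\otimes W$. Thus $\h$ is a rational subalgebra of $\g^{k+1}$, and $\h\cap\g_2^{k+1}=\mathfrak n$. The group $H$ contains the diagonal copy of $G$ and the sequence $g^P(x,n)=(g(x+p_i(n)))_i$. Put $\Gamma_H=H\cap\Gamma^{k+1}$.

\begin{prop}\label{prop:equi}
The sequence $g^P:\O^2\to H$ is well-distributed in $H/\Gamma_H$.
\end{prop}

\begin{proof}
Let $\chi$ be a rational functional on $\h$ that vanishes on $[\h,\h]$, such that all nonconstant coefficients of $\chi(\log g^P)$ are rational. By Theorem \ref{thm:leib}, it suffices to show that $\chi=0$. Extend $\chi$ to a rational functional $(\chi_0,\dots,\chi_k)$ on $\g^{k+1}$, and put $\chi_w=\sum_iw_i\chi_i$ for $w\in W$.

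Apply a $\Q$-linear map $\R\to\Q$ that vanishes on $\Q$ to the coefficients of the polynomials $\chi_i\circ\log g$. Up to a constant, the result is a relation of $P$. As this holds for all such maps, regularity shows that
\begin{equation}\label{eq:rat}
\chi_i\circ g_j\ \ (j\ge3)\quad\text{and}\quad\chi_w\circ g_2\ \ (w\in W)\quad\text{have rational coefficients.}
\end{equation}

\emph{Degrees at least three.} We show by downward induction on $j\ge3$ that every $\chi_i$ vanishes on $\g_j$. By \eqref{eq:rat} and (I1), it suffices to prove that $\chi_i([\g_a,\g_b])=0$ when $a+b=j$ and $a\le b$. If $b\ge3$, take the bracket of a diagonal element with an element of $\g_b$ placed in coordinate $i$.

If $b=2$, fix a nonzero rational quadratic form $Q$ on $K$. For $z,z'\in\g_2$ and $y\in V$, the vectors $(Q(y_i)z)_i$ and $(Q(y_i)z')_i$ lie in $\h$. Therefore
\[
\sum_i\chi_i([z,z'])Q(y_i)^2=0,\qquad \sum_i\chi_i([\phi_\nu(y_i),z'])Q(y_i)=0.
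\]
There are no relations of degree $4$ or $3$, so every summand vanishes identically. The first identity handles $a=2$, and the two together handle $a=1$.

\emph{Degree two.} Fix $\nu,\nu'$, and write
\[
\chi_i([\phi_\nu(a),\phi_{\nu'}(a')])=\sum_{\sigma,\tau}b_i^{\sigma\tau}\sigma(a)\tau(a')\qquad(a,a'\in K),
\]
where $\sigma,\tau$ run over the embeddings of $K$ in $\C$. Then $\sum_{i,\sigma,\tau}b_i^{\sigma\tau}\sigma(y_i)\tau(y_i')=0$ for $y,y'\in V$. Scale $y$ and $y'$ by elements of $K^\times$ and use the linear independence of characters. This shows that the sum over $i$ vanishes for each pair $\sigma,\tau$. Setting $y'=y$ gives a relation, so $\sum_iw_ib_i^{\sigma\tau}=0$ for $w\in W$ by regularity. Thus $\chi_w$ vanishes on $\g_2^\circ$, and hence on $\g_2$ by \eqref{eq:rat} and (I1). So $\chi$ vanishes on $\mathfrak n$.

\emph{Degree one.} Now $\chi(\log g^P)=\sum_\nu\theta_\nu\sum_i\chi_i(\phi_\nu(x+p_i(n)))$. By (I2), each inner sum is constant. By Lemma \ref{lem:span}, $\chi$ vanishes on $\h_1$.
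\end{proof}

Projecting to coordinate $0$ shows that $g$ is well-distributed in $G/\Gamma$. For continuous $F:G/\Gamma\to[0,1]$, put
\[
I_F(n)=\UC_{x\in\O}\prod_{i=0}^kF(g(x+p_i(n))\Gamma).
\]

\begin{cor}\label{cor:ineq}~
\begin{enumerate}[1.]
\item If $P$ has complexity one and $V$ is Sidorenko, then $\UC_nI_F(n)\ge(\int F)^{k+1}$.
\item If $W$ is Sidorenko, there are bounded sequences $\eta_\delta\ge0$ $(\delta>0)$, independent of $F$, with $\UC_n\eta_\delta(n)=1$ and $\lim_{\delta\to0}\UC_n\eta_\delta(n)I_F(n)\ge(\int F)^{k+1}$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\bar F$ be the conditional expectation of $F$ on the torus $Z=G/G_2\Gamma$.

(1) Here $N=G_2^{k+1}$. By Proposition \ref{prop:equi}, the limit is the integral of $\prod_i\bar F(z_i)$ over the image of $H$ in $Z^{k+1}$. View characters of $Z$ as rational functionals on $\g/\g_2$. The map $\xi\mapsto\xi\circ g_1$ embeds them in the $K$-vector space $\G=\operatorname{Hom}_\Q(K,\R)$. By (I2), a tuple $(\xi_i)$ annihilates $\h_1$ if and only if $\sum_i\xi_i(g_1(y_i))=0$ for all $y\in V$, that is, if and only if its image lies in $V^\perp\otimes_K\G$. So when $\bar F$ is a trigonometric polynomial, the integral is $t_V$ of its Fourier transform, and the inequality follows. In general, approximate $\bar F$ by its Fej\'er means.

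(2) Let $\Delta$ be the image of the diagonal in the torus $Y=H/N\Gamma_H$. Choose a continuous $\Delta$-invariant probability density $\tilde\eta_\delta$ on $Y$ supported within distance $\delta$ of $\Delta$. Modulo $\Delta$, the image of $g^P(x,n)$ in $Y$ does not depend on $x$. Let $\eta_\delta(n)$ be the value of $\tilde\eta_\delta$ at this image.

Let $\Phi\in C(Y)$ be the average of $F^{\otimes(k+1)}$ over the fibers of $H/\Gamma_H\to Y$. Proposition \ref{prop:equi} gives $\UC\eta_\delta=1$ and $\UC\eta_\delta I_F=\int\tilde\eta_\delta\Phi$, which tends to $\int_\Delta\Phi$ as $\delta\to0$.

For $h\in G$, average $u\mapsto F(hu\Gamma)$ over $G_3/(G_3\cap\Gamma)$ to get a function $F_h$ on the torus $G_2/G_3(G_2\cap\Gamma)$. The value of $\Phi$ at $(h,\dots,h)$ is the integral of $\prod_iF_h(u_i)$ over the subtorus with Lie algebra $(\g_2/\g_3)\otimes W$. Since $W$ is Sidorenko, this is at least $(\int F_h)^{k+1}=\bar F(h)^{k+1}$. Integrate over $G/\Gamma$ and apply Jensen's inequality.
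\end{proof}

\section{Large intersections}\label{sec:large}

Let $P$ be jointly intersective and regular, and put $c(n)=\mu(\bigcap_iT^{-p_i(n)}A)$. Suppose first that the system is ergodic, and fix $\eps>0$.

Approximate $\E[1_A\mid\mathcal Z]$ within $\eps$ in $L^1$ by a continuous $[0,1]$-valued function $f$ on a nilsystem factor. By Theorem \ref{thm:factor}, $c(n)$ differs from $\int\prod_iT^{p_i(n)}f$ by at most $(k+1)\eps$ plus a null sequence. Since $\eps$ is arbitrary, Theorem \ref{thm:leib} shows that $\UC_nc(n_0+Dn)$ exists for all $n_0\in\O$ and $D\in\N$.

Fix a point $x_0$ of the nilsystem. Lemma \ref{lem:irr} gives $r\in\N$, an irrational sequence $g$, and continuous functions $F_b:G/\Gamma\to[0,1]$ with $f(T^{b+rx}x_0)=F_b(g(x)\Gamma)$. Here $b$ runs over representatives of $\O/r\O$. By unique ergodicity, $\E_b\int F_b=\int f\ge\mu(A)-\eps$, and so
\begin{equation}\label{eq:mean}
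\E_b\Big(\int F_b\Big)^{k+1}\ge\mu(A)^{k+1}-(k+1)\eps.
\end{equation}
Whenever $p_i(n_0+D\O)\subseteq r\O$ for all $i$, unique ergodicity also gives
\begin{equation}\label{eq:approx}
\big|c(n_0+Dn)-\E_bI_{F_b}(n)\big|\le(k+1)\eps+(\text{a null sequence}),
\end{equation}
where $I_{F_b}$ is formed with the family \eqref{eq:rescale}.

\subsection{Proof of Theorem \ref{thm:A}}

Suppose that $V_P$ is Sidorenko. Choose $n_j,D_j$ with $p_i(n_j+D_j\O)\subseteq j!\,\O$ for all $i$. In an ergodic system, \eqref{eq:mean}, \eqref{eq:approx} and Corollary \ref{cor:ineq}(1) give
\[
\liminf_{j\to\infty}\ \UC_nc(n_j+D_jn)\ge\mu(A)^{k+1}.
\]
The progressions do not depend on the system. For a general system, take the ergodic decomposition of the factor generated by $A$. Dominated convergence, Fatou's lemma and Jensen's inequality give the same bound. Thus, for large $j$, the set \eqref{eq:returns} is syndetic in $n_j+D_j\O$, and hence in $\O$.

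Conversely, let $\varphi$ be positive definite with $t_{V_P}(\varphi)<\varphi(0)^{k+1}$. Let $Z$ be the dual of the $\O$-module generated by its support. Then $f=\sum_\xi\varphi(\xi)\xi$ is a nonnegative function on $Z$, and after scaling $f\le1$. On $Z^2$, let $T^n(x,y)=(x,y+nx)$, and view $f$ as a function of $y$. The integral $\int\prod_iT^{p_i(n)}f$ is the sum of $\prod_i\varphi(\xi_i)$ over the tuples with $\sum_i\xi_i=\sum_ip_i(n)\xi_i=0$. Tuples in $V_P^\perp\otimes\G$ satisfy these equations for all $n$, and any other tuple satisfies them for only finitely many $n$. So the integral equals $t_{V_P}(\varphi)$ for all but finitely many $n$. Now apply Lemma \ref{lem:sets}. \qed

\subsection{Proof of Theorem \ref{thm:B}}

Fix $n_0,D$ as in \eqref{eq:approx}. By \eqref{eq:mean} and Corollary \ref{cor:ineq}(2), there is $\delta>0$ such that, along every F{\o}lner sequence, the averages of $\eta_\delta(n)c(n_0+Dn)$ have lower limit at least $\mu(A)^{k+1}-(2k+3)\eps$. Since $\eta_\delta\ge0$ has mean $1$, the set of $n$ with $c(n_0+Dn)\le\mu(A)^{k+1}-(2k+4)\eps$ contains no F{\o}lner sequence. Its complement is therefore syndetic. \qed

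\section{Entropy inequalities}\label{sec:entropy}

From now on, $\G$ is a $\Q$-vector space and random variables are finitely supported. We write $\bH$ for Shannon entropy and $\bI$ for mutual information. If $X,X'$ are independent and $\ell$ is linear, the data processing inequality gives
\begin{equation}\label{eq:dp}
0\le\bH(\ell X-\ell X')-\bH(\ell X)=\bI(X';\ell(X-X'))\le\bH(X-X')-\bH(X).
\end{equation}

An \emph{entropy form} is an expression $\Psi(X)=\sum_jc_j\bH(\ell_jX)$, where $X$ takes values in $\G^r$, the $c_j$ are integers, and the $\ell_j$ are rational matrices with $r$ columns. It is \emph{valid} if it is nonnegative for all $\G$ and $X$. For a subspace $E\subseteq(\Q^n)^r$, put $\Psi[E]=\sum_jc_j\dim\ell_jE$. We call $\Psi$ \emph{refuted} if $\Psi[E]<0$ for some $n$ and $E$.

\begin{prop}\label{prop:entropy}
Let $\cE$ be recursively enumerable. There is a computable sequence of entropy forms $\Psi_e$, with $r$ and the list $(c_j)$ independent of $e$, such that $\Psi_e$ is valid for $e\notin\cE$ and refuted for $e\in\cE$.
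\end{prop}

\subsection{Encoding a computation}

Fix a deterministic one-tape Turing machine that runs forever from the blank tape and enumerates $\cE$ in the following way. It has a distinguished state $q_*$, and $\cE$ is the set of numbers of symbols $1$ found strictly to the right of the head at the times when the state is $q_*$.

Write the configuration at time $t$ as a word $w_t=u_tq_tv_to$. Here $q_t$ is the state. The word $u_t$ is the tape to the left of the head, written in an alphabet of \emph{left letters}. The word $v_t$ is the rest of the tape, written in a disjoint alphabet of \emph{right letters}. Both include end markers, and $o$ is one more right letter. The machine consists of finitely many rules $\tau:aqb\to z_\tau$, at most one for each left letter $a$, state $q$ and right letter $b\ne o$. Each $z_\tau$ is a left word, followed by a state, followed by a right word without $o$. If $\tau_t$ is the rule used at time $t$, then
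\[
w_t=x_t\,aqb\,y_to,\qquad w_{t+1}=x_tz_{\tau_t}y_to,\qquad |w_t|=O(t+1).
\]
Implied constants in this section depend only on the machine. Let $n(y)$ be the number of symbols $1$ in $y$. Put $\gamma_t=2^{n(y_t)}-2^e$ if $q_t=q_*$, and $\gamma_t=1$ otherwise. Then $e\in\cE$ if and only if some $\gamma_t$ is zero.

Let $\mathcal A$ consist of the letters and states above, together with new letters $c$, $\alpha_i$ and $\beta_{j,\tau}$, where $i,j\in\{1,2\}$. Let $\mathcal R$ consist of the following elements of the free ring $\Z\langle\mathcal A\rangle$, with $a$ a left letter and $b$ a right letter:
\begin{gather*}
\alpha_ia-a\alpha_i,\qquad b\beta_{j,\tau}-\beta_{j,\tau}b,\qquad cb-2^{n(b)}bc\ \ (b\ne o),\qquad co-o,\\
\alpha_iz_\tau\beta_{j,\tau}-\delta_{ij}\,aqb\,\kappa_q\qquad\text{for each rule }\tau:aqb\to z_\tau.
\end{gather*}
Here $\kappa_{q_*}=c-2^e$, and $\kappa_q=1$ for the other states. Move $\alpha_i$ and $\beta_{j,\tau_t}$ inward, apply the rule, and move $c$ to the right. This shows that
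\begin{equation}\label{eq:step}
\alpha_iw_{t+1}\beta_{j,\tau_t}-\delta_{ij}\gamma_tw_t
\end{equation}
is an integer combination of $O(t+1)$ elements $xRy$, where $R\in\mathcal R$ and $x,y$ are words of length $O(t+1)$.

\begin{lem}\label{lem:model}
If $e\in\cE$, the letters can be represented by operators on a finite-dimensional $\Q$-vector space so that all $R\in\mathcal R$ vanish and $w_0$ does not.
\end{lem}

\begin{proof}
Suppose that $\gamma_{t_*}=0$. We use a tensor product of two spaces.

The first has a basis $\be_u$ indexed by the words in the tape letters up to a sufficiently large length. A left letter $a$ sends $\be_{ua}$ to $\be_u$ and the other basis vectors to $0$. A right letter $b\ne o$ sends $\be_v$ to $\be_{bv}$, or to $0$ if $bv$ is too long. The letter $o$ is the coordinate projection onto $\be_\emptyset$, and $c\,\be_v=2^{n(v)}\be_v$.

The second has as basis the words over $\{1,2\}$ of length at most $t_*$. Let $\Pi_t$ be the projection onto the words of length $t$. The letter $\alpha_i$ deletes an initial $i$ and sends the other words to $0$. The letter $\beta_{j,\tau}$ sends a word $s$ of length $t$ to $\gamma_t$ times the word $js$ if $t<t_*$ and $\tau_t=\tau$, and to $0$ otherwise.

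A state $q$ acts by $\sum_{t\le t_*,\,q_t=q}\be_{u_t}\be_{v_t}^{\mathsf T}\otimes\Pi_t$. The elements in the first row of $\mathcal R$ clearly vanish. For a rule $\tau$, both $\alpha_iz_\tau\beta_{j,\tau}$ and $\delta_{ij}aqb\,\kappa_q$ act by
\[
\delta_{ij}\sum_{t<t_*,\ \tau_t=\tau}\gamma_t\,\be_{x_t}\be_{y_t}^{\mathsf T}\otimes\Pi_t,
\]
where for the second we use $\gamma_{t_*}=0$. Finally, $w_0$ fixes the tensor product of the two empty words.
\end{proof}

\subsection{Independent copies}

Let $X=(X^0,(X^a)_{a\in\mathcal A})$ have coordinates in $\G$. One should think of it as a random point $(u,(au)_a)$ on the joint graph of the operators. Take independent copies $X'$ and $X_w$, one for each word $w$. For a letter $a$ and for $p=\sum_wp_ww\in\Z\langle\mathcal A\rangle$, put
\[
Z_{aw}=X^0_{aw}-X^a_w,\qquad Y_p=\sum_wp_wX^0_w,\qquad \rho(p)=\bH(Y_p\mid Z_{S(p)}).
\]
Here $S(p)$ is the set of suffixes of the words occurring in $p$, and $Z_S=(Z_w)_{\emptyset\ne w\in S}$. Let $\epsilon$ be the sum of the following nonnegative quantities, over $a\in\mathcal A$ and $R\in\mathcal R$:
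\[
\bH(X-X')-\bH(X^0),\quad \bH(X^0-X'^a)-\bH(X^0),\quad \bH\Big(\sum_wR_wX_w\Big)-\bH(X^0),\quad \rho(R).
\]

\begin{lem}\label{lem:double}
There is $C\in\N$, independent of $e$, such that $\rho(w_0)\le C\epsilon$ for all $X$ whenever $e\notin\cE$.
\end{lem}

\begin{proof}
Take a second independent family $(X'_w)$, with associated variables $Y',Z'$. We use four estimates.

(a) If $S\supseteq S(p)$ is finite and closed under suffixes, then $\rho(p)-|S|\epsilon\le\bH(Y_p\mid Z_S)\le\rho(p)$. To see this, add the missing words in order of length. Each new $Z_{aw}$ has mutual information $\bH(X^0-X'^a)-\bH(X^0)\le\epsilon$ with the copies already present.

(b) Let $X_*$ be distributed as $X-X'$ or as $\sum_wR_wX_w$. Then $\bH(X_*\mid X_*^0)\le\epsilon$, because $\bH(X_*^0)\ge\bH(X^0)$.

(c) We have $\rho(xRy)\le(|x|+1)\epsilon$. Indeed, $(X_{wy})_w$ is distributed as $(X_w)_w$, so $\rho(Ry)\le\rho(R)\le\epsilon$. For $p=xRy$ and a letter $a$, we have $Y_{ap}=\sum_wp_wX_w^a+\sum_wp_wZ_{aw}$. Hence $\rho(ap)\le\rho(p)+\epsilon$ by (b).

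(d) For a word $w$ and $Z=Z_{S(w)}$, we have $\bH(Y_w-Y_w'\mid Z,Z')\le\rho(w)+(|w|+1)\epsilon$. The left side is at most $\bH(Y_w-Y_w',Z-Z')-\bH(Z)$. Now apply \eqref{eq:dp} to the tuple of $|w|+1$ copies on which $(Y_w,Z)$ depends.

Fix $t$, and write $w=w_{t+1}$ and $\beta_j=\beta_{j,\tau_t}$. Let $S$ consist of the suffixes of all words occurring in the four elements \eqref{eq:step} and in their expansions into terms $xRy$. Then $|S|=O((t+1)^2)$. Write $\bH_S$ for entropy conditional on $(Z_S,Z_S')$, and put $D_i=Y_{\alpha_iw\beta_1}-Y'_{\alpha_iw\beta_2}$.

Given $(Z_S,Z_S')$, the pair $(D_1,D_2)$ is determined by $X_{w\beta_1}-X'_{w\beta_2}$. Apply (b), and then apply (d) to the families $(X_{u\beta_1})_u$ and $(X'_{u\beta_2})_u$. This gives
\[
\bH_S(D_1,D_2)\le\bH_S(Y_{w\beta_1}-Y'_{w\beta_2})+\epsilon\le\rho(w_{t+1})+O(t+1)\epsilon.
\]
By \eqref{eq:step} and (c), the variables $D_1-\gamma_tY_{w_t}$ and $D_2+\gamma_tY'_{w_t}$ have conditional entropy $O((t+1)^2)\epsilon$. Since $\gamma_t\ne0$, it follows from (a) that
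\[
2\rho(w_t)-2|S|\epsilon\le\bH_S(Y_{w_t},Y'_{w_t})\le\rho(w_{t+1})+O((t+1)^2)\epsilon.
\]
Multiply by $2^{-t-1}$ and sum over $t\ge0$. As $\rho(w_t)\le\bH(X^0)$ for all $t$, we obtain $\rho(w_0)=O(\epsilon)$.
\end{proof}

The expression $\Psi^0=C\epsilon-\rho(w_0)$ is an entropy form in a fixed number $N$ of blocks $X_1,\dots,X_N$, and only its matrices depend on $e$. If $e\notin\cE$, it is nonnegative whenever the blocks are independent and identically distributed.

If $e\in\cE$, let $E_0=\{(u,(au)_a)\}$ be the joint graph of the operators in Lemma \ref{lem:model}. Replace entropy by dimension on $E_0^N$. The first three kinds of terms in $\epsilon$ become zero. The term $\rho(p)$ becomes the rank of $p$, because $Y_p=pX^0_\emptyset$ on the subspace $Z_{S(p)}=0$, where $X^0_\emptyset$ is arbitrary. Hence $\Psi^0[E_0^N]=-\operatorname{rank}w_0<0$.

\subsection{Proof of Proposition \ref{prop:entropy}}

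It remains to remove the independence assumption. We use the weak Balog--Szemer\'edi--Gowers argument of Tao \cite{tao}. Let $\bX=(X_1,\dots,X_N)$ and one more block $Y$ have an arbitrary joint distribution. Put
\[
\pi=\Big(\sum_i\bH(X_i)-\bH(\bX\mid Y)\Big)+\sum_i\big(\bI(X_i;X_i+Y)+\bI(Y;X_i+Y)\big),\qquad h=\bH(Y).
\]
Each term of $\pi$ is nonnegative. The mutual informations equal $\bH(X_i+Y)-\bH(Y\mid X_i)$ and $\bH(X_i+Y)-\bH(X_i\mid Y)$. Therefore
\[
\bI(\bX;Y)\le\pi,\quad |\bH(X_i)-h|\le\pi,\quad \bH(X_i+Y)\le h+\pi,\quad \bH(X_i\mid Y)\ge h-2\pi.
\]

Conditionally on $Y$, let $\bX'$ be independent of $\bX$ and consist of $N$ independent copies of $X_1$. Each of the pairs $(X_i,X_i')$ and $(X_i+Y,X_i'+Y)$ determines $X_i-X_i'$, and together they determine $(X_i,X_i',Y)$. By submodularity,
\[
\bH(X_i-X_i')\le4(h+\pi)-\bH(X_i,X_i',Y)\le h+8\pi.
\]
Thus $\bH(\bX-\bX'\mid Y)\le N(h+8\pi)$, while $\bH(\bX\mid Y)$ and $\bH(\bX'\mid Y)$ are at least $N(h-2\pi)$. Apply \eqref{eq:dp} conditionally on $Y$, in both orders, and use $\bI(\bX;Y)\le\pi$. For every matrix $\ell$, we get
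\[
|\bH(\ell\bX)-\bH(\ell\bX'\mid Y)|\le11N\pi.
\]
Let $C'$ be $11N$ times the sum of the absolute values of the coefficients of $\Psi^0$, and put $\Psi_e=\Psi^0+C'\pi$. If $e\notin\cE$, then $\Psi^0$ is nonnegative on $\bX'$ conditioned on each value of $Y$, so $\Psi_e$ is valid. If $e\in\cE$, then $\pi[E_0^{N+1}]=0$, so $\Psi_e$ is refuted. \qed

\section{Undecidability}\label{sec:undec}

\subsection{A counting inequality}

Write $\Psi_e=\sum_{a=1}^A\bH(\ell_aX)-\sum_{b=1}^B\bH(\ell_b'X)$, with $A,B$ independent of $e$. Only the row spaces matter, so we take all matrices to be $r\times r$. Let $\ell_0$ be the identity. For finitely supported $F_0,\dots,F_A:\G^r\to[0,\infty)$, put $\Phi(x)=\prod_{a=0}^AF_a(\ell_ax)$ and
\[
\Lambda_0(F)=\Big(\sum_x\Phi(x)\Big)^{2B+1},\qquad
\Lambda_1(F)=\prod_{a=0}^A\Big(\sum_xF_a(x)\Big)\prod_{b=1}^B\Big(\sum_{\ell_b'x=\ell_b'x'}\Phi(x)\Phi(x')\Big).
\]
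Each is a sum of products of $(2B+1)(A+1)$ values of the $F_a$, taken over the solutions of a rational linear system.

\begin{lem}\label{lem:count}
If $e\notin\cE$, then $\Lambda_0(F)\le\Lambda_1(F)$ for all $F$. If $e\in\cE$, there are finite sets $S_a\subseteq(\Q^n)^r$ whose indicators $1_S=(1_{S_a})_a$ satisfy $\Lambda_0(1_S)>30\Lambda_1(1_S)$.
\end{lem}

\begin{proof}
We may assume that $Z=\sum_x\Phi(x)>0$. Let $X$ have distribution $\Phi/Z$. By Jensen's inequality, $\bH(\ell_aX)+\E\log F_a(\ell_aX)\le\log\sum F_a$. Summing over $a\ge0$ and using $\bH(X)+\E\log\Phi(X)=\log Z$, we get
\[
\log Z+\sum_{a\ge1}\bH(\ell_aX)\le\sum_{a\ge0}\log\sum F_a.
\]
Jensen's inequality also gives $\bH(\ell_b'X)\ge2\log Z-\log\sum_{\ell_b'x=\ell_b'x'}\Phi(x)\Phi(x')$. So the validity of $\Psi_e$ implies $\Lambda_0\le\Lambda_1$.

If $\Psi_e[E]<0$, let $S_0$ be the set of integer points of $E$ of norm at most $M$, and let $S_a=\ell_aS_0$. Then $Z\asymp M^{\dim E}$ and $|S_a|\ll M^{\dim\ell_aE}$, and the $b$th double sum is $O(M^{2\dim E-\dim\ell_b'E})$. Hence $\Lambda_0/\Lambda_1\gg M^{-\Psi_e[E]}$, which tends to infinity.
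\end{proof}

\subsection{A Sidorenko problem}

For the pairs $c=(a,i)$ with $0\le a\le A$ and $|i|\le r$, choose integers $\lambda_c,\lambda_c'$ that are all distinct positive powers of $10$. Let $J$ be the largest of them. Let $h\in\N$ be a parameter, to be fixed shortly. Given a finitely supported positive definite $\varphi$ on $\G$, put $\omega=|\varphi|^{2h}$, and for $\theta\in\G$ define
\begin{align*}
u_c^\theta(\eta)&=\omega(\eta+\lambda_c\theta)\,\omega(3\eta+\lambda_c'\theta),\\
F_a^\theta(x)&=\sum_{\zeta\in\G}u_{a,0}^\theta(\zeta)\prod_{i=1}^ru_{a,i}^\theta(\zeta+x_i)\,u_{a,-i}^\theta(\zeta-x_i),\\
R_j(\theta)&=\omega(\theta)\,\omega(2\theta)\,\Lambda_j(F^\theta)\qquad(j=0,1).
\end{align*}
Consider the product
\begin{equation}\label{eq:tL}
\Big(\sum_\theta\varphi(\theta)^2\varphi(-2\theta)R_0(\theta)^2\Big)\Big(\sum_{\theta'}R_1(\theta')^2\Big).
\end{equation}
Expand it, and let $I$ index the factors $\omega$ in a term. Their arguments determine all the summation variables. So \eqref{eq:tL} is the sum of $\varphi(\theta)^2\varphi(-2\theta)\prod_{i\in I}\omega(\xi_i)$ over $(\theta,(\xi_i))\in M^\perp\otimes\G$, for a subspace $M\subseteq\Q\times\Q^I$ computable from $e$. The size of $I$ depends on neither $e$ nor $h$. We now fix
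\[
l=|I|+3,\qquad h=2l+1,\qquad m=3+2h|I|.
\]

A nonzero vector of $M^\perp$ has at least two nonzero coordinates. This is clear if $\theta$ or $\theta'$ is nonzero, and otherwise the remaining coordinates come in pairs $(\eta,3\eta)$. Thus no coordinate vanishes identically on $M$.

Write vectors of $\Q^m$ as $y=(y_1,y_2,y_3;(y_i^+,y_i^-)_{i\in I})$, with $y_i^\pm\in\Q^h$. Put
\[
\Delta_0y=y_1+y_2-2y_3,\qquad \Delta_iy=\one\cdot(y_i^+-y_i^-),\qquad L=L_e=\{y:\Delta y\in M\}.
\]
Then $\one\in L$. Since $\omega(\xi)=\varphi(\xi)^h\varphi(-\xi)^h$, the product \eqref{eq:tL} equals $t_L(\varphi)$.

\begin{prop}\label{prop:sid}
If $e\notin\cE$, then $L$ is Sidorenko. If $e\in\cE$, there is a finitely supported positive definite $\varphi$ with $t_L(\varphi)<1=\varphi(0)$. Moreover, there is then a linear map $\pi:\G\to\Q^{n'}$ that is injective on the support of $\varphi$ and sends it into $\{-J,\dots,J\}^{n'}$.
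\end{prop}

\begin{proof}
Let $e\notin\cE$, and normalize so that $\varphi(0)=1$. By Lemma \ref{lem:count}, $0\le R_0\le R_1$. Also $R_0(0)\ge1$. The function $R_0$ is obtained from a finitely supported product of positive definite functions by summing out variables, so it is positive definite. Hence $f=\sum_\xi\varphi(\xi)\xi$ and $\psi=R_0(0)^{-1}\sum_\theta R_0(\theta)\theta$ are probability densities on the compact dual of $\G$.

Let $X_1,X_2,X_3$ have density $f$ and let $Y$ have density $\psi$, all independent. The densities of $Y-X_3$ and $Y+X_3$ are $\psi_1=\E\psi(\cdot+X_1)$ and $\psi_2=\E\psi(\cdot-X_2)$. By Fourier expansion, the first factor of \eqref{eq:tL} is $R_0(0)^2$ times
\[
\E\int\psi(y+X_1-X_3)\,\psi(y-X_2+X_3)\,dy\ \ge\ \E\,\frac{\psi_1(Y-X_3)\,\psi_2(Y+X_3)}{\psi(Y)}.
\]
By Jensen's inequality, the logarithm of the right side is at least
\[
\int\psi_1\log\psi_1+\int\psi_2\log\psi_2-\int\psi\log\psi\ \ge\ -\log\int\psi^2.
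\]
So the first factor is at least $R_0(0)^4/\sum R_0^2\ge1/\sum R_1^2$. This gives $t_L(\varphi)\ge1$.

Now let $e\in\cE$. Take the sets $S_a$ from Lemma \ref{lem:count}, and let $\Omega$ be their disjoint union. Put $\G=\Q^n\oplus\Q^\Omega\oplus\Q$. Call the last coordinate the \emph{level}, and let $\theta_0=(0,0,1)$. With $(\be_y)$ the standard basis of $\Q^\Omega$, put
\[
B_{a,0}=\{\be_y:y\in S_a\},\qquad B_{a,\pm i}=\{\be_y\pm y_i:y\in S_a\}.
\]
Set $\varphi(0)=1$, $\varphi(\pm\theta_0)=1/8$ and $\varphi(\pm2\theta_0)=-1/8$. Set $\varphi=\delta$ at the points $\pm(\eta+\lambda_c\theta_0)$ and $\pm(3\eta+\lambda_c'\theta_0)$ for $\eta\in B_c$, and $\varphi=0$ elsewhere. For small $\delta>0$ we have $\sum_{\xi\ne0}|\varphi(\xi)|\le1$, so $\varphi$ is positive definite. The projection $\pi$ onto $\Q^\Omega\oplus\Q$ has the stated properties.

Comparing levels shows that $\omega(\theta)\omega(2\theta)=0$ unless $\theta\in\{0,\pm\theta_0\}$. Suppose that $u_c^\theta(\eta)\ne0$, and let $s,s'$ be the levels of its two arguments. If $\theta=0$, then $s'=3s$, so $s=0$ and $\eta=0$. Thus $R_j(0)=1$.

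If $\theta=\theta_0$, then $s'-3s-\lambda_c'+3\lambda_c=0$. The left side is a combination of powers of $10$ with integer coefficients of absolute value at most $8$, so every coefficient vanishes. This forces $(s,s')=(\lambda_c,\lambda_c')$. Hence $u_c^{\theta_0}=\delta^{4h}1_{B_c}$. Since $\be_{y'}+\be_{y''}=2\be_y$ implies $y'=y''=y$, we get $F_a^{\theta_0}=\delta^{4h(2r+1)}1_{S_a}$.

The functions $R_j$ are even, and $\Lambda_0$ and $\Lambda_1$ are homogeneous of the same degree. So $R_j(\pm\theta_0)=\kappa\Lambda_j(1_S)$ with a common constant $\kappa>0$. As $30^2>512$,
\[
t_L(\varphi)=\Big(1-\frac{2\kappa^2}{512}\Lambda_0(1_S)^2\Big)\Big(1+2\kappa^2\Lambda_1(1_S)^2\Big)<1.\qedhere
\]
\end{proof}

\subsection{Square roots of subspaces}

Let $L^0=\{y:y_1=y_2=y_3=0,\ \Delta y=0\}$. This subspace of $L$ has codimension $l$ in $\Q^m$.

\begin{lem}\label{lem:root}
From $e$ one can compute a subspace $U=U_e\subseteq\Q^m$ containing $\one$ such that:
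\begin{enumerate}[(i)]
\item $U^2=L$ and $U^3=\Q^m$;
\item $U+L^0=L$;
\item every vector of $U^\perp\cap\{-J,\dots,J\}^m$ lies in $L^\perp$.
\end{enumerate}
\end{lem}

\begin{proof}
These properties are decidable for a given rational subspace, so it suffices to prove existence. We have $L=L^+\oplus L^-$. Here $L^+\subseteq L^0$ consists of the vectors with $y_1=y_2=y_3=0$ and all $y_i^-=y_i^+$, and $L^-$ consists of the vectors of $L$ with all $y_i^-=-y_i^+$. Since no coordinate vanishes on $M$, each map $y\mapsto y_i^+$ sends $L^-$ onto $\Q^h$.

Choose $u^1,\dots,u^l\in L^-$. Write $(b_i^\alpha,-b_i^\alpha)$ for block $i$ of $u^\alpha$, and let $B_i$ be the span of $b_i^1,\dots,b_i^l$. Each of the following conditions holds on a nonempty Zariski-open subset of $(L^-)^l$, so we may assume all of them.
\begin{enumerate}[(1)]
\item For each $i$, all maximal minors of the $l\times h$ matrix with rows $b_i^\alpha$ are nonzero.
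\item The $u^\alpha$ span $L$ modulo $L^0$.
\item No $B_i$ contains a nonzero vector of $\{-2J,\dots,2J\}^h$.
\item Every vector of $\{-J,\dots,J\}^m$ orthogonal to all the $u^\alpha$ is orthogonal to $L^-$.
\end{enumerate}
Fix $z\in M$ with $z_0=1$. By (1), there are $a_i^\alpha\in\Q^h$ with $4a_i^\alpha\cdot b_i^\beta=z_i\Delta_0(u^\alpha u^\beta)$ for all $\alpha,\beta$. Obtain $v^\alpha\in L$ from $u^\alpha$ by adding $(a_i^\alpha,a_i^\alpha)$ in each block $i$. Then
\[
\Delta_i(v^\alpha v^\beta)=2(a_i^\alpha\cdot b_i^\beta+a_i^\beta\cdot b_i^\alpha)=z_i\Delta_0(v^\alpha v^\beta),
\]
so $v^\alpha v^\beta\in L$.

Let $U$ be spanned by $\one$, the $v^\alpha$, and the vectors $(a,a)$ supported on a block $i$ with $a\in B_i^\perp$. For such a vector, $\Delta_i((a,a)v^\alpha)=2a\cdot b_i^\alpha=0$. The product of two such vectors lies in $L^+$. Thus $U^2\subseteq L$, and (ii) follows from (2).

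By (1), every set of $l+1$ positions is the exact support of a vector of $B_i^\perp$, unique up to a scalar. As $h=2l+1$, each position is the intersection of two such sets. Hence $L^+\subseteq U^2$. Modulo $L^+$, the product $(a,a)v^\alpha$ equals $(ab_i^\alpha,-ab_i^\alpha)$. If $c\in\Q^h$ is orthogonal to all the products $ab_i^\alpha$, then $cB_i^\perp\subseteq B_i^\perp$. By the uniqueness just noted, $c$ is constant on every set of $l+1$ positions, and hence constant. So these products span $\one^\perp$, and $L^0\subseteq U^2$. Together with (ii), this gives $U^2=L$.

Finally, take the indicator of a position in $y_i^+$ together with its partner in $y_i^-$. This vector lies in $U^2$. Multiplying it by $\one$, and by a $v^\alpha$ for which $b_i^\alpha$ is nonzero at that position, shows that both coordinate vectors lie in $U^3$. Since $L\subseteq U^3$ projects onto the first three coordinates, $U^3=\Q^m$.

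For (iii), let $c\in U^\perp\cap\{-J,\dots,J\}^m$. Then $c_i^++c_i^-\in B_i$, so $c_i^++c_i^-=0$ by (3). Thus $c$ is orthogonal to $L^+$, and therefore to every $u^\alpha$. By (4), it is orthogonal to $L^-$ as well.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

Put $k=m-1$ and $d=4^k$, and number the coordinates of $\Q^m$ from $0$ to $k$. Apply Lemma \ref{lem:free} with an integer basis and $q_j=x^{4^j}$. The monomials of degree at most $3$ in these polynomials are distinct. Let $P_e$ be the family obtained from $U_e$, and let $P_e'$ be the family obtained from $L_e$. Note that $L_e^2\supseteq U_e^3=\Q^m$. In particular, both subspaces separate coordinates, so the polynomials in each family are distinct and nonzero. They have zero constant term, so they are jointly intersective.

The family $P_e'$ has complexity one and $V_{P_e'}=L_e\otimes K$. Part 2 follows from Theorem \ref{thm:A} and Proposition \ref{prop:sid}.

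The family $P_e$ is regular and $W_{P_e}=L_e$. If $e\notin\cE$, it has large intersections in ergodic systems by Theorem \ref{thm:B} and Proposition \ref{prop:sid}.

Let $e\in\cE$, and take $\varphi$ and $\pi$ from Proposition \ref{prop:sid}. We claim that
\begin{equation}\label{eq:rigid}
(\operatorname{supp}\varphi)^m\cap(U^\perp\otimes\G)=(\operatorname{supp}\varphi)^m\cap(L^\perp\otimes\G).
\end{equation}
One inclusion follows from $U\subseteq L$. Let $\xi$ belong to the left side. By Lemma \ref{lem:root}(iii), applied to each coordinate of $\pi$, the tuple $\pi(\xi)$ lies in $L^\perp\otimes\Q^{n'}$. So each of its blocks has the form $(\eta,\dots,\eta,-\eta,\dots,-\eta)$. The support of $\varphi$ is symmetric and $\pi$ is injective on it, so the blocks of $\xi$ have this form too. Thus $\xi$ is orthogonal to $L^0$, and hence to $L$ by Lemma \ref{lem:root}(ii). This proves \eqref{eq:rigid}.

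Identify the group generated by the support of $\varphi$ with $\Z^N$, and let $f(y)=\sum_\xi\varphi(\xi)\exp(2\pi i\,\xi\cdot y)\ge0$. Choose $\alpha\in\T^N$ whose coordinates, together with $1$, are rationally independent. The skew product $S$ on $\T^N\times\T^N$ given by
\[
S^j(x,y)=(x+j\alpha,\ y+2jx+j^2\alpha)
\]
is totally ergodic. Fix a surjective homomorphism $\lambda:\O\to\Z$, and put $T^n=S^{\lambda(n)}$. This action is also totally ergodic.

The vector $s(n)=(\lambda(p_j(n)))_{j=0}^k$ lies in $U$. Viewing $f$ as a function of $y$, we have
\[
\int\prod_{j=0}^kT^{p_j(n)}f=\sum_{\substack{\sum_j\xi_j=0\\ \sum_js_j(n)\xi_j=0}}\exp\Big(2\pi i\sum_js_j(n)^2\,\xi_j\cdot\alpha\Big)\prod_j\varphi(\xi_j).
\]
The functions $\lambda(n^{4^j})$ are nonzero homogeneous polynomials of distinct degrees in the coordinates of $n$. So a tuple outside $U^\perp\otimes\G$ contributes only when $n$ lies in the zero set of a nonzero polynomial. There are finitely many tuples to consider. The union of these zero sets has upper Banach density zero, and it is finite if $K=\Q$.

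For every other $n$, \eqref{eq:rigid} shows that the sum runs over $L^\perp\otimes\G$. Every exponential then equals $1$, because $s(n)^2\in U^2=L$. The integral therefore equals the constant $t_L(\varphi)<1=(\int f)^{k+1}$. Scale $f$ to take values in $[0,1]$ and apply Lemma \ref{lem:sets}, discarding the finitely many $n$ for which two of the $p_j(n)$ coincide. This proves part 1. \qed

\end{document}
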